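\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Bp}{\mathbf{B}_+}
\newcommand{\Exc}{\mathbf{Exc}}
\newcommand{\emov}{\varepsilon_{\rm mov}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\mult}{mult}

\title{Moving Seshadri Constants, and Multiplication Maps of the Albanese Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $L$ be a big line bundle on a smooth projective variety of maximal Albanese dimension. Di Cerbo and Lombardi showed that the moving Seshadri constants of $L$ become arbitrarily large on abelian \'etale covers, away from the augmented base locus and the exceptional locus of the Albanese map. We give a short algebraic proof, in which a curve is intersected with a single hyperplane section of the Albanese variety. On the cover induced by multiplication by $d$, the proof gives a lower bound of order $d^2$. It also works in positive characteristic.
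\end{abstract}

\tableofcontents

\section{Introduction}

The Seshadri constant $\varepsilon(L;x)$ of Demailly \cite{Dem} compares the degree of a nef line bundle $L$ on the curves through a point $x$ with their multiplicity at $x$. Its counterpart for big line bundles is the moving Seshadri constant $\emov(L;x)$ (\emph{cf}.\ \cite{Nak} and \cite{ELMNP}). A large enough lower bound for either invariant forces the adjoint bundle of $L$ to separate jets at $x$.

In this paper, we are concerned with the growth of these invariants on \'etale covers. Answering a question of Hwang, G.~Di Cerbo and L.~F.~Di Cerbo proved that the Seshadri constants of an ample line bundle are unbounded on such covers when the algebraic fundamental group is large \cite[Theorem 1.3]{DD}. For big line bundles and abelian covers, L.~F.~Di Cerbo and Lombardi obtained the following result, of which we give an elementary proof.

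\begin{thm}[{\cite[Theorem 1.1]{DL}}]\label{main}
Let $L$ be a big line bundle on a smooth projective variety $X$ whose Albanese map $\alpha\colon X\to\Alb(X)$ is generically finite onto its image. Given an integer $N>0$, there is an isogeny $a\colon A'\to\Alb(X)$ whose base change
\begin{equation}\label{diag}
\begin{tikzcd}
X' \arrow[r, "{\alpha'}"] \arrow[d, "p"] & A' \arrow[d, "a"] \\
X \arrow[r, "\alpha"] & \Alb(X)
\end{tikzcd}
\end{equation}
is a connected \'etale cover $p$ satisfying $\emov(p^*L;x)\geq N$ at every point $x\notin p^{-1}\Bp(L)\cup\Exc(\alpha')$.
\end{thm}

We write $\Bp(L)$ for the augmented base locus, and $\Exc(\alpha')$ for the union of the positive-dimensional fibers of $\alpha'$. Our proof names the isogeny. When $a$ is the multiplication $[d]$ by an integer $d\geq1$, denote the objects $X'$, $p$, $\alpha'$ of \eqref{diag} by $X_d$, $p_d$, $\alpha_d$.

\begin{thm}\label{quadratic}
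Let $X$ and $L$ be as in Theorem \ref{main}. There is an integer $m=m(X,L)>0$ such that
\[
\emov(p_d^*L;x)\;\geq\;\frac{d^2}{m}
\]
for all $d\geq 1$ and all $x\notin p_d^{-1}\Bp(L)\cup\Exc(\alpha_d)$.
\end{thm}

Theorem \ref{main} follows by choosing $d^2\geq mN$. As an application, the covers in \cite[Theorem 1.2 (ii)]{DL} can be made explicit in terms of $m$.

\begin{cor}\label{jets}
Let $k\geq0$ be an integer, and suppose that $d^2>m(\dim X+k)$. Then, for all $P\in\Pic^0(X_d)$, the system $\big|K_{X_d}+p_d^*L+P\big|$ separates $k$-jets at every point outside $p_d^{-1}\Bp(L)\cup\Exc(\alpha_d)$.
\end{cor}

The only earlier proof of Theorem \ref{main} known to us is the original one. It shows that a tower of covers converges, as Riemannian manifolds, to the universal Albanese cover, and deduces from bounded geometry that subvarieties have large volume. It then passes from volumes to Seshadri constants by the theorems of Angehrn--Siu and Ein--Lazarsfeld--Nakamaye, and it treats base loci by means of currents. In the setting of large fundamental groups, \cite[Remark 3.5]{DD} indicates a shortcut that avoids those two theorems but keeps the metric arguments. None of these steps is needed here. We use the formula $[d]^*H\sim d^2H$ for a symmetric divisor $H$ on an abelian variety, and the fact that a very ample linear system separates points.

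The ingredients are all known, and our contribution is to observe that together they prove the whole theorem. Base change by $[d]$ is Pardini's covering trick \cite{Par}, which we use in the form given by Barja, Pardini and Stoppino \cite[\S2.2]{BPS}. Its effect on the Seshadri constants of an ample line bundle on an abelian variety was noted by McKinnon and Roth \cite{MR} (\emph{cf}.\ also \cite[\S4]{GP}). The hyperplane argument is the usual proof that an ample and free line bundle has Seshadri constants at least one \cite[Example 5.1.18]{Laz}; for generically finite pull-backs see \cite[Lemma 3.20]{FM}. Finally, the idea of using finitely many decompositions of $L$ into an ample and an effective part is taken from \cite[\S4]{DD} and \cite{DL}.

The ground field is $\C$, except in Remark \ref{charp}. There we extend Theorem \ref{main} to positive characteristic, as asked in the introduction of \cite{DL}.

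\section{Base Loci and Seshadri Constants}\label{prelim}

This section only recalls definitions. We let $X$ be a smooth projective variety, and we identify a big line bundle $L$ on $X$ with a divisor representing it.

\subsection{The Augmented Base Locus}

The stable base locus $\mathbf B(F)$ of a $\Q$-divisor $F$ is the intersection of the supports of all effective $\Q$-divisors $E\sim_\Q F$. The \emph{augmented base locus} $\Bp(L)$ is the intersection of the sets $\mathbf B(L-D)$, as $D$ runs over the ample $\Q$-divisors. In other words,
\begin{equation}\label{bplus}
\Bp(L)\;=\;\bigcap_{E}\,\supp(E),
\end{equation}
where $E$ runs over the effective $\Q$-divisors such that $L-E$ is ample.

\subsection{Ordinary and Moving Seshadri Constants}

The \emph{Seshadri constant} of a nef $\Q$-divisor $D$ at $x\in X$ is
\begin{equation}\label{sesh}
\varepsilon(D;x)\;=\;\inf_{C\ni x}\,\frac{D\cdot C}{\mult_xC},
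\end{equation}
where $C$ runs over the reduced irreducible curves through $x$. This agrees with the definition by nefness on the blow-up of $x$ \cite[Proposition 5.1.5]{Laz}.

\begin{defn}
If $x\in\Bp(L)$, set $\emov(L;x)=0$. Otherwise, $\emov(L;x)$ is the supremum of $\varepsilon(D;f^{-1}(x))$ over all decompositions $f^*L=D+E$ of the following kind: $f\colon\widetilde X\to X$ is a projective morphism from a smooth variety and an isomorphism over a neighborhood of $x$, the $\Q$-divisor $D$ is ample, and $E$ is an effective $\Q$-divisor whose support misses $f^{-1}(x)$.
\end{defn}

Suppose that $L=D+E$ with $D$ ample, $E$ effective and $x\notin\supp(E)$. Then $x\notin\Bp(L)$ by \eqref{bplus}, and the choice $f={\rm id}_X$ gives
\begin{equation}\label{lower}
\emov(L;x)\;\geq\;\varepsilon(D;x).
\end{equation}

\section{Coverings Induced by Multiplication Maps}

We now prove the results of the Introduction, writing $A=\Alb(X)$.

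\subsection{The Covers}\label{covers}

The map $p_d\colon X_d\to X$ is a base change of $[d]$, so it is finite and \'etale, and $X_d$ is smooth and projective. Moreover $X_d$ is connected, because $\pi_1(X)$ surjects onto $\pi_1(A)=H_1(X,\Z)/{\rm torsion}$.

Fix a very ample divisor $H$ on $A$. After replacing $H$ with $H+[-1]^*H$, we may assume that it is symmetric. Then $[d]^*H\sim d^2H$ by \cite[\S6, Corollary 3]{Mum}. Since $\alpha\circ p_d=[d]\circ\alpha_d$, the pull-backs of the class of $H$ satisfy
\begin{equation}\label{square}
p_d^*\,\alpha^*H\;\sim\;d^2\,\alpha_d^*H.
\end{equation}

\subsection{Quadratic Growth of Moving Seshadri Constants}\label{growth}

\begin{proof}[Proof of Theorems \ref{quadratic} and \ref{main}]
As $X$ is noetherian, finitely many divisors suffice in \eqref{bplus}. Thus there are decompositions $L=D_i+E_i$ into $\Q$-divisors, for $1\leq i\leq r$, with $D_i$ ample, $E_i$ effective and $\Bp(L)=\bigcap_{i}\supp(E_i)$. Since the $D_i$ are ample, we can fix an integer $m>0$ such that
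\begin{equation}\label{m}
mD_i-\alpha^*H\quad\text{is nef for } i=1,\dots,r.
\end{equation}

Let $d\geq1$ and $x\notin p_d^{-1}\Bp(L)\cup\Exc(\alpha_d)$. Choose $i$ with $p_d(x)\notin\supp(E_i)$. Then $p_d^*E_i$ is effective and its support misses $x$, while $p_d^*D_i$ is ample because $p_d$ is finite. Hence \eqref{lower}, applied on $X_d$, gives
\[
\emov(p_d^*L;x)\;\geq\;\varepsilon(p_d^*D_i;x).
\]

Let $C\subset X_d$ be a reduced irreducible curve through $x$. Since $x\notin\Exc(\alpha_d)$, the image $\alpha_d(C)$ contains a point $y\neq\alpha_d(x)$. As $H$ is very ample, some $H'\in|H|$ contains $\alpha_d(x)$ but not $y$. Then $\alpha_d^*H'$ is an effective divisor which passes through $x$ and does not contain $C$, so that $\alpha_d^*H\cdot C\geq\mult_xC$. By \eqref{m} and \eqref{square},
\begin{equation}\label{chain}
m\,(p_d^*D_i\cdot C)\;\geq\;p_d^*\alpha^*H\cdot C\;=\;d^2\,(\alpha_d^*H\cdot C)\;\geq\;d^2\mult_xC.
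\end{equation}
Therefore $\varepsilon(p_d^*D_i;x)\geq d^2/m$ by \eqref{sesh}, which proves Theorem \ref{quadratic}. For Theorem \ref{main}, take $A'=A$ and $a=[d]$ with $d^2\geq mN$.
\end{proof}

The remarks below are complements, and the proof does not depend on them.

\begin{rem}
The exponent $2$ cannot be raised in general. If $X=A$ and $L=H$, then $p_d^*L\sim d^2H$. Its Seshadri constant is $d^2\varepsilon(H;0)$ at every point, and moving and ordinary Seshadri constants agree for ample divisors.
\end{rem}

\begin{rem}\label{charp}
Theorems \ref{main} and \ref{quadratic} hold over any algebraically closed field, provided that $d$ is taken prime to the characteristic. Indeed $[d]$ is then an \'etale Galois cover with group $A[d]$, and the only step above that used $\C$ was the connectedness of $X_d$.

To prove it in general, let $Y$ be a connected component of $X_d$, with stabilizer $G\subseteq A[d]$. Then $X=Y/G$, and $\alpha_d|_Y$ descends to a morphism $\beta\colon X\to A/G$. We have $\pi\circ\beta=\alpha$, where $\pi\colon A/G\to A$ is the \'etale isogeny induced by $[d]$. The universal property of $\alpha$ gives a morphism $s\colon A\to A/G$ with $\beta=s\circ\alpha$, and its uniqueness part gives $\pi\circ s={\rm id}_A$. A connected \'etale cover with a section has degree one. Hence $G=A[d]$ and $Y=X_d$.
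\end{rem}

\begin{rem}
The argument of \cite{DL} applies along any tower of isogenies given by a nested sequence of lattices with zero intersection. This is not part of Theorem \ref{main}, but it can be recovered as well. Write $A=\C^g/\Lambda$, and let $h$ be the Hermitian form of $H$. For a sublattice $\Lambda'\subseteq\Lambda$ of finite index, consider the isogeny $a\colon\C^g/\Lambda'\to A$, and set
\[
\ell(\Lambda')\;=\;\min\{\,h(\lambda,\lambda)\mid 0\neq\lambda\in\Lambda'\,\}.
\]
By \cite[Theorem 5.3.6]{Laz}, the Seshadri constants of $a^*H$ are at least $\frac{\pi}{4}\ell(\Lambda')$. By \cite[Lemma 2.3]{Ful}, we have $\mult_{\alpha'(x)}\alpha'_*C\geq\mult_xC$ for every irreducible curve $C\ni x$ not contracted by $\alpha'$. So \eqref{chain} can be replaced with
\[
m\,(p^*D_i\cdot C)\;\geq\;a^*H\cdot\alpha'_*C\;\geq\;\frac{\pi}{4}\,\ell(\Lambda')\mult_xC,
\]
and $\emov(p^*L;x)\geq\frac{\pi}{4m}\ell(\Lambda')$ outside $p^{-1}\Bp(L)\cup\Exc(\alpha')$. This bound tends to infinity along the tower, because a ball contains only finitely many points of $\Lambda$.
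\end{rem}

\subsection{Jets of Adjoint Linear Systems}

We use two facts from \cite[\S6]{ELMNP} about a big line bundle $M$ on a smooth projective variety $Y$. First, $\emov(M;x)$ depends only on the numerical class of $M$. Second, if $\emov(M;x)>\dim Y+k$, then $|K_Y+M|$ separates $k$-jets at $x$ (\emph{loc.\ cit.}, Proposition 6.8).

\begin{proof}[Proof of Corollary \ref{jets}]
Let $x\notin p_d^{-1}\Bp(L)\cup\Exc(\alpha_d)$. The first fact and Theorem \ref{quadratic} give
\[
\emov(p_d^*L+P;x)\;=\;\emov(p_d^*L;x)\;\geq\;\frac{d^2}{m}\;>\;\dim X_d+k,
\]
and the second fact applies.
\end{proof}

\end{document}
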